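\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A sharp central limit theorem\\ from factorial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobecka, Hitczenko, L\'opez-Bl\'azquez, Rempa{\l}a and Weso{\l}owski deduced asymptotic normality from an expansion of factorial moments and three growth conditions. From the expansion alone we prove a Berry--Esseen bound which is optimal, up to a constant, as a function of the mean and the variance. For means of order $n$ it replaces the requirement $\sigma_n/n^{1/3}\to\infty$ on the standard deviation by $\sigma_n/\log n\to\infty$, and no weaker growth condition suffices. The logarithm disappears if the leading coefficients of the expansion depend analytically on finitely many bounded parameters. This gives the optimal rate $1/\sigma$, for all values of the size parameters, in three allocation schemes and for fringe trees of random trees with given degrees.
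\end{abstract}

\section{Introduction}
Counting variables often have explicit factorial moments even when their distributions are hard to handle, so it is useful to be able to read asymptotic normality from these moments. The difficulty is cancellation, and it grows as the variance becomes small compared with the mean.

Let $S$ be a real random variable with mean $\mu\neq0$, variance $\sigma^2>0$ and factorial moments $c_i=\E(S)_i$, where $(x)_i=x(x-1)\cdots(x-i+1)$. Let $n$ be a large real parameter and $C\ge1$ a constant. We study the hypothesis
\begin{equation}\label{H}\tag{H}
c_i=L^i\exp\Big(\sum_{j\ge1}\frac{Q_{j+1}(i)}{jn^j}\Big),\qquad 0\le i\le \frac n{2C},
\end{equation}
where $L$ is real and $Q_j$ is a real polynomial of degree at most $j$ with $|Q_j(i)|\le(Ci)^j$ for $i=0,1,2,\ldots$. Both $L$ and $Q_j$ may depend on $n$. We write
\[
\rho=1+\frac{|\mu|}n,\qquad \nu=e+\min\{|\mu|,n\},\qquad
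d(S)=\sup_x\Big|\P\Big(\frac{S-\mu}\sigma\le x\Big)-\Phi(x)\Big|,
\]
with $\Phi$ the standard normal distribution function. In most applications $\rho$ is bounded.

The main theorem of Bobecka et al.\ \cite[Theorem~4.1]{bhlrw} states that $d(S)\to0$ as $n\to\infty$ if the expansion \eqref{H} holds for all $i$ and
\begin{equation}\label{old}
\sigma\to\infty,\qquad \frac{\mu}{\sigma^3}\to0,\qquad \frac{L^J}{n^{J-1}\sigma^J}\to0\quad(J\ge3).
\end{equation}
These conditions amount to $\sigma/(\rho\nu^{1/3})\to\infty$; see Remark~\ref{compare}. The criterion of Gao and Wormald \cite{gw} and its multivariate extensions \cite{bhj,hw} need less precise information on the moments, but they also require $\mu=o(\sigma^3)$. The recent criterion of Gatea and Huang \cite{gh} concerns variances of the same order as the mean. None of these criteria gives a rate. One can lower the exponent $1/3$ to any positive number by combining the proof in \cite{bhlrw} with Janson's theorem on higher cumulants \cite{j}. This raises the question of whether $\sigma/\rho\to\infty$ is enough.

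We show that it is not, and we find the exact answer. Theorem~\ref{main} states that \eqref{H} alone implies
\begin{equation}\label{eps}
d(S)\le K\eps,\qquad\text{where}\quad \eps=\frac\rho\sigma\,\log\Big(e+\frac{|\mu|\rho}{\sigma^2}\Big).
\end{equation}
In particular, the Central Limit Theorem (CLT) holds if $\sigma/(\rho\log\nu)\to\infty$. Theorem~\ref{sharp} shows that both the bound and this threshold are optimal. Theorem~\ref{analytic} removes the logarithm for analytic families, so that for integer-valued variables of this kind with $\mu=O(n)$ the CLT is equivalent to $\sigma\to\infty$. In Section~\ref{sec:appl} we apply this to generalized allocation schemes (GAS), where only a formula for the mean is needed.

The proof has two parts. In Section~\ref{sec:fc} we show that \eqref{H} is equivalent to a bound on the factorial cumulants of all orders up to a multiple of $n$. For cumulants of a fixed order, an equivalence of this kind is due to F\'eray \cite{f1,f2}; what we add is uniformity in the order. In Section~\ref{sec:ineq} we bound cumulants in terms of the variance. The closest work here is that of Michelen and Sahasrabudhe \cite{ms1,ms2}, who found a logarithmic threshold for variables whose generating polynomial has no zeros near $1$, and its extensions by Eremenko and Fryntov \cite{ef} and by Dinh, Ghosh, Tran and Tran \cite{dgtt}. We use the reflection argument of \cite{ms2,ef}. Their theorems do not apply directly, because \eqref{H} controls only finitely many moments and gives no zero-free region. We also need the factor $\sigma^{-2}$ inside the logarithm in \eqref{eps}, which gives the rate $n^{-1/2}$ when $\mu$ and $\sigma^2$ are of order $n$.

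Throughout, $K$ denotes a positive constant whose value may change from line to line.

\section{Factorial cumulants}\label{sec:fc}
The factorial cumulants $f_k$ and the cumulants $\kappa_k$ of $S$ are given by the formal identities
\begin{equation}\label{defs}
\sum_{k\ge1}f_k\frac{u^k}{k!}=\log\sum_{i\ge0}c_i\frac{u^i}{i!},\qquad
\sum_{k\ge1}\kappa_k\frac{z^k}{k!}=\sum_{k\ge1}f_k\frac{(e^z-1)^k}{k!}.
\end{equation}
Both $f_k$ and $\kappa_k$ depend only on the first $k$ moments, and $f_1=\mu$, $f_2=\sigma^2-\mu$. Let $\Delta$ be the forward difference operator in $i$. When the numbers $c_i/\mu^i$ are positive, put $\beta_k=\Delta^k\log(c_i/\mu^i)|_{i=0}$. Then $\beta_0=\beta_1=0$, and Newton's formula gives
\begin{equation}\label{newton}
c_i=\mu^i\exp\Big(\sum_{k=2}^i\binom ik\beta_k\Big).
\end{equation}
The exponent is a sum over the subsets of an $i$-element set. This leads to the following lemma, in which the identity is the classical Mayer expansion. A hypergraph on $V$ means a family of subsets of $V$, each with at least two elements.

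\begin{lem}\label{hyper}
Let $|V|=k\ge2$, and let $\beta_A$ be complex numbers indexed by the sets $A\subset V$ with $|A|\ge2$. Put
\[
\Gamma=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{W\in\pi}\exp\Big(\sum_{A\subset W}\beta_A\Big),
\]
where $\pi$ runs over the set partitions of $V$. Then
\begin{equation}\label{mayer}
\Gamma=\sum_{H}\prod_{A\in H}(e^{\beta_A}-1),
\end{equation}
where $H$ runs over the connected hypergraphs on $V$. If $0<s\le1/(15k)$ and $|\beta_A|\le(s|A|)^{|A|-1}$ for all $A$, then $|\Gamma|\le(15sk)^{k-1}$.
\end{lem}

\begin{proof}
Write $e^{\beta_A}=1+(e^{\beta_A}-1)$ and expand. A hypergraph $H$ appears for exactly those $\pi$ which are at least as coarse as its partition into components. The sum of $(-1)^{|\pi|-1}(|\pi|-1)!$ over these $\pi$ is $1$ if $H$ is connected and $0$ otherwise. This proves \eqref{mayer}.

Let $t=1/(2esk)\ge1$. By convexity,
\[
|e^{\beta_A}-1|\le t^{-(|A|-1)}\big(\exp(t^{|A|-1}|\beta_A|)-1\big).
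\]
A connected $H$ satisfies $\sum_{A\in H}(|A|-1)\ge k-1$. We may therefore take out the factor $t^{1-k}$ and then extend the sum to all hypergraphs, which gives
\[
|\Gamma|\le t^{1-k}\exp\Big(\sum_At^{|A|-1}|\beta_A|\Big).
\]
Since $j^j/j!\le e^{j-1}$, the exponent is at most
\[
\sum_{j\ge2}\frac{k^j}{j!}(stj)^{j-1}\le k\sum_{j\ge2}\frac{2^{1-j}}j\le\frac k2\le k-1 .
\]
Hence $|\Gamma|\le(e/t)^{k-1}=(2e^2sk)^{k-1}$.
\end{proof}

We compare \eqref{H} with the two conditions
\begin{align}
&c_k/\mu^k>0\quad\text{and}\quad|\beta_k|\le(Ck/n)^{k-1},&&2\le k\le n/C,\label{B}\tag{B}\\
&|f_k|\le|\mu|^k(Ck/n)^{k-1},&&2\le k\le n/C.\label{F}\tag{F}
\end{align}

\begin{prop}\label{equiv}
Each of \eqref{H}, \eqref{B} and \eqref{F} implies the other two, with $C$ replaced by a constant that depends only on $C$.
\end{prop}

\begin{proof}
\eqref{H}$\Rightarrow$\eqref{B}. The operator $\Delta^k$ annihilates polynomials of degree less than $k$. So for $2\le k\le n/(2C)$,
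\begin{equation}\label{betaQ}
\beta_k=\sum_{j\ge k-1}\frac{\Delta^kQ_{j+1}(0)}{jn^j},\qquad|\Delta^kQ_{j+1}(0)|\le2^k(Ck)^{j+1}.
\end{equation}
Summing the geometric series, we get $|\beta_k|\le2^{k+2}C(Ck/n)^{k-1}\le(16C^2k/n)^{k-1}$.

\eqref{B}$\Rightarrow$\eqref{H}. In view of \eqref{newton}, take $L=\mu$ and
\begin{equation}\label{Qbeta}
Q_k(x)=(k-1)n^{k-1}\beta_k\binom xk
\end{equation}
for $k\le n/C$, with $Q_k=0$ otherwise. Then $|Q_k(i)|\le k(Ck)^{k-1}i^k/k!\le(eCi)^k$.

\eqref{B}$\Rightarrow$\eqref{F}. With $\beta_A=\beta_{|A|}$, the moment--cumulant formula and \eqref{newton} give $f_k=\mu^k\Gamma$. Lemma~\ref{hyper} with $s=C/n$ yields \eqref{F} with the constant $15C$.

\eqref{F}$\Rightarrow$\eqref{B}. We use an induction on ratios, as is customary for polymer models (cf.\ \cite{gk}). Let $s=C/n$ and fix $k$ with $2\le k\le1/(33s)$. Put $\gamma_j=f_j/\mu^j$ for $j\le k$ and $\gamma_j=0$ for $j>k$. Define
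\[
a_0(t)=1,\qquad a_{i+1}(t)=\sum_{j=0}^i\binom ij\gamma_{j+1}t^ja_{i-j}(t).
\]
By the moment--cumulant recursion, $a_i(1)=c_i/\mu^i$ for $i\le k$. The ratios $r_i=a_{i+1}/a_i$ satisfy
\begin{equation}\label{ratio}
r_i=1+\sum_{j\ge1}\binom ij\frac{\gamma_{j+1}t^j}{r_{i-1}\cdots r_{i-j}},
\end{equation}
where the terms with $j>i$ vanish. For $i<k$ we have $\binom ij|\gamma_{j+1}|\le(esk)^j$. Let $R=1/(6esk)>2$. Induction on $i<k$ shows that on the disc $|t|\le R$ the function $r_i$ is analytic and $|r_i-1|\le\sum_{j\ge1}3^{-j}=1/2$. Taking $t=1$ proves the positivity in \eqref{B}. Moreover, $b(t)=\Delta^{k-1}\log r_i(t)|_{i=0}$ is analytic on this disc, $|b|\le2^{k-1}$, and $b(1)=\beta_k$.

We claim that $b(t)=O(t^{k-1})$ at $0$. Consider the formal series $\sum_lp_l(i)t^l$ in which $p_l$ is a polynomial of degree at most $l$. They form a ring closed under shifts of $i$, and under inverses and logarithms of series with constant term $1$. Treating $i$ as an indeterminate, we can solve \eqref{ratio} in this ring, one power of $t$ at a time. By induction, the solution specializes to $r_i$ at $i=0,1,\ldots$. Thus $[t^l]\log r_i$ is a polynomial in $i$ of degree at most $l$, and $\Delta^{k-1}$ annihilates it if $l<k-1$. This proves the claim. The Schwarz lemma now gives $|\beta_k|\le(2/R)^{k-1}\le(33sk)^{k-1}$.
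\end{proof}

\begin{rem}
The proof of \eqref{mayer} also gives a combinatorial meaning to the partition identity \cite[Proposition~3.1]{bhlrw}. Its left-hand side is
\[
\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{a=1}^I\sum_{W\in\pi}|W|^{s_a},
\]
summed over the set partitions of $\{1,\ldots,J\}$. This counts the $I$-tuples of maps $\{1,\ldots,s_a\}\to\{1,\ldots,J\}$ whose images connect $\{1,\ldots,J\}$. There are none if $\sum_a(s_a-1)\le J-2$.
\end{rem}

\begin{rem}
The bound on $Q_j(i)$ has to include $i=0$, both here and in \cite{bhlrw}. Indeed, let $S$ be Poisson with mean $n$ with probability $e^{-1/n}$, and $0$ otherwise. Then $c_i=n^ie^{-1/n}$ for $i\ge1$ and \eqref{old} holds, but $(S-\mu)/\sigma$ tends in distribution to $\mathcal N(0,1/2)$.
\end{rem}

\section{Cumulant inequalities}\label{sec:ineq}
So far we have not used the fact that the $c_i$ come from a positive measure. Positivity allows us to turn a crude bound on finitely many cumulants into a bound in terms of the variance.

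\begin{prop}\label{marc}
Let $p\ge2$ be an even integer and $0<M\le p$. Let $X$ be a real random variable with $\E X^p<\infty$ and standard deviation $v>0$, and suppose that
\[
|\kappa_k(X)|\le k!\,M,\qquad2\le k\le p .
\]
Put $\ell=\log(e+M/v^2)$. Then
\begin{equation}\label{improved}
|\kappa_k(X)|\le6400\,k!\,(40\ell)^{k-2}(v^2+\ell^2),\qquad2\le k\le p,
\end{equation}
and $d(X)\le K\ell/v$ with an absolute constant $K$.
\end{prop}

\begin{proof}
We may assume $\E X=0$. Write $\kappa_k=\kappa_k(X)$, and put $P(z)=\sum_{k=2}^p\kappa_kz^k/k!$ and $e^{P(z)}=\sum_la_lz^l$. For $|z|\le1/2$ we have $|P(z)|\le2M|z|^2$. Hence
\begin{equation}\label{al}
|a_l|\le e^{p/2}2^l\quad(l\ge0),\qquad a_l=\E X^l/l!\quad(l\le p).
\end{equation}

\emph{Step 1: a substitute for $|\E e^{zX}|\le\E e^{X\Re z}$.} Let $T(w)=\sum_{j=0}^{p/2}w^j/j!$ and $|w_1|+|w_2|\le1/10$. The sum
\[
\E\,T(w_1X)T(w_2X)=\sum_{j,k\le p/2}\binom{j+k}ja_{j+k}w_1^jw_2^k
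\]
differs from $e^{P(w_1+w_2)}$ by at most $\sum_{l>p/2}|a_l|10^{-l}\le\frac14(e/5)^{p/2}$. Apply this to both sides of
\[
|\E\,T(zX/2)^2|\le\E\,T(zX/2)T(\bar zX/2).
\]
For $|z|\le1/10$ we obtain $e^{\Re P(z)}\le e^{P(\Re z)}+\frac12(e/5)^{p/2}$. Since $P(\Re z)\ge-p/50$ and $e^{1.04}<5$, it follows that
\begin{equation}\label{ridge}
\Re P(z)\le P(\Re z)+1,\qquad|z|\le1/10 .
\end{equation}

\emph{Step 2: reflection.} Put $u(x,y)=\Re P(x+\mathrm iy)$ and $h=1/(40\ell)$, and fix $0<y\le h$. On the rectangle $|x|\le1/20$, $0\le s\le y$ consider the harmonic function
\[
w(x,s)=u(x,y-s)-u(x,y+s)+\frac sy+My\,\frac{\cosh(\pi x/(2y))}{\cosh(\pi/(40y))}\sin\frac{\pi s}{2y}.
\]
All points at which $P$ is evaluated here lie in $|z|\le1/10$, where $|P'|\le M/2$. On the side $s=0$ we have $w=0$. On the side $s=y$ we have $w\ge0$ by \eqref{ridge}. On the sides $|x|=1/20$ the last term is at least $Ms$ and the first two terms sum to at least $-Ms$, so again $w\ge0$. By the minimum principle $w\ge0$ on the rectangle, and hence $\partial_sw(x,0)\ge0$. As $u_y=-\Im P'$, this gives for $|x|\le1/40$
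\[
2\Im P'(x+\mathrm iy)\ge-\frac1y-\pi Me^{-\pi/(80y)}\ge-\frac1y-\pi Me^{-\pi\ell/2}.
\]
Now $Me^{-\ell}\le v^2$ and $e^{-\ell/2}\le1/\ell=40h$. Therefore
\begin{equation}\label{typ}
y\Im P'(x+\mathrm iy)\ge-\delta,\qquad\delta=1+63v^2h^2,\qquad|x|\le h,\quad0<y\le h .
\end{equation}

\emph{Step 3: the coefficients.} We follow Rogosinski's estimate for typically real functions \cite{r}. Let
\[
g(\varphi)=\Im P'(he^{\mathrm i\varphi})=\sum_{k=2}^p\frac{\kappa_kh^{k-1}}{(k-1)!}\sin((k-1)\varphi) .
\]
By \eqref{typ}, $|g(\varphi)|\sin\varphi\le g(\varphi)\sin\varphi+2\delta/h$ on $(0,\pi)$. Also $|\sin j\varphi|\le j\sin\varphi$ there. Thus
\[
\frac{|\kappa_k|h^{k-1}}{(k-1)!}\le(k-1)\frac2\pi\int_0^\pi|g(\varphi)|\sin\varphi\,d\varphi\le(k-1)\Big(v^2h+\frac{4\delta}h\Big).
\]
So $|\kappa_k|\le k!\,h^{2-k}(253v^2+6400\ell^2)$, which implies \eqref{improved}.

\emph{Step 4: smoothing.} The bound on $d(X)$ is trivial if $v<\ell$, so let $v\ge\ell$ and $R=v/(10^6\ell)$. By \eqref{improved}, $|\kappa_k|/v^k\le k!\,R^{2-k}$ for $3\le k\le p$. For real $|t|\le R/8$ this gives $|P(\mathrm it/v)+t^2/2|\le2|t|^3/R\le t^2/4$, and so
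\[
|e^{P(\mathrm it/v)}-e^{-t^2/2}|\le2R^{-1}|t|^3e^{-t^2/4}.
\]
Since $p$ is even, Taylor's formula and \eqref{al} give, in the same range,
\[
|\E e^{\mathrm itX/v}-e^{P(\mathrm it/v)}|\le a_p|t/v|^p+\sum_{l\ge p}|a_l||t/v|^l\le3(4|t|/v)^p .
\]
By Esseen's inequality \cite[Section~XVI.3]{fe},
\[
d(X)\le\frac1\pi\int_{-R/8}^{R/8}\frac{|\E e^{\mathrm itX/v}-e^{-t^2/2}|}{|t|}\,dt+\frac KR\le\frac KR+\frac Kp .
\]
Finally, $1\le v\le v^2\le2M\le2p$, so that $1/p\le2\ell/v$.
\end{proof}

\section{Central Limit Theorem: the optimal form}\label{sec:clt}
An example shows what can be expected. Let $S=n+hY$, where $Y$ is Poisson with mean $1$ and $h=\lfloor\log n\rfloor$. The generating function of the factorial cumulants is $n\log(1+u)+(1+u)^h-1$, which is $O(n)$ for $|u|\le1/2$. By Cauchy's inequalities \eqref{F} holds, and hence so does \eqref{H}. Yet $\sigma\sim\log n$ and $(S-\mu)/\sigma=Y-1$. Our main result implies that for $\mu$ of order $n$ any faster growth of $\sigma$ forces a normal limit.

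\begin{thm}\label{main}
For each $C\ge1$ there are $K$ and $n_0$ such that, if $n\ge n_0$ and $S$ satisfies \eqref{H}, then
\[
d(S)\le K\eps=K\,\frac\rho\sigma\,\log\Big(e+\frac{|\mu|\rho}{\sigma^2}\Big).
\]
If moreover $\eps\le1$, then $|\kappa_k(S)|/\sigma^k\le k!\,(K\eps)^{k-2}$ for $3\le k\le n/K$. In particular, along any sequence with $n\to\infty$ and $C$ fixed, the condition
\begin{equation}\label{new}
\frac{\sigma}{\rho\log\nu}\to\infty
\end{equation}
implies that $(S-\mu)/\sigma$ converges to $\mathcal N(0,1)$ in distribution and with all moments.
\end{thm}

\begin{proof}
By Proposition~\ref{equiv}, \eqref{F} holds with some constant $C_1\ge1$. Put $D=eC_1$ and let $p$ be the largest even integer not exceeding $n/C_1$. For $n\ge4C_1$ we have $p\ge n/D$. For $1\le k\le p$ we have $|f_k|/k!\le|\mu|^k(D/n)^{k-1}$. Thus the polynomial
\begin{equation}\label{Fpoly}
F(u)=\sum_{k=1}^pf_k\frac{u^k}{k!}
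\end{equation}
satisfies $|F(u)|\le2|\mu u|$ whenever $|\mu u|\le n/(2D)$. If $|z|\le1/(4D\rho)$, then $|e^z-1|\le1/(2D\rho)$. As $|\mu|/\rho\le n$, we get
\[
|F(e^z-1)|\le M:=\frac{|\mu|}{D\rho}\le p .
\]
By \eqref{defs} and Cauchy's inequalities, $X=S/(4D\rho)$ satisfies the assumptions of Proposition~\ref{marc}. Here $v=\sigma/(4D\rho)$ and $M/v^2=16D|\mu|\rho/\sigma^2$, so $\ell/v\le K\eps$. Both bounds follow. Finally, if $\sigma\ge\rho$ then $|\mu|\rho/\sigma^2\le|\mu|/\rho\le\min\{|\mu|,n\}$, so \eqref{new} implies $\eps\to0$.
\end{proof}

\begin{rem}\label{compare}
Under \eqref{H} we have $L\sim\mu$, and the case $J=3$ of the last condition in \eqref{old} implies the cases $J>3$. Hence \eqref{old} says that $1+|\mu|+|\mu|^3/n^2=o(\sigma^3)$, or equivalently that $\sigma/(\rho\nu^{1/3})\to\infty$. So Theorem~\ref{main} contains \cite[Theorem~4.1]{bhlrw} and replaces $\nu^{1/3}$ by $\log\nu$. Wherever that theorem is applied in \cite{bhlrw}, $\mu=O(n)$ and $\sigma^2$ is of the order of $\mu$. In that situation we obtain $d(S)=O(1/\sigma)$.
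\end{rem}

The same proof works for vectors. For a multi-index $\mathbf i$ let $|\mathbf i|$ be the sum of its entries.

\begin{cor}
Suppose that for $|\mathbf i|\le n/(2C)$
\[
\E\prod_{a=1}^s(S_a)_{i_a}=\prod_{a=1}^sL_a^{i_a}\,\exp\Big(\sum_{j\ge1}\frac{Q_{j+1}(\mathbf i)}{jn^j}\Big),
\]
where the $L_a$ are real and non-zero, and $Q_j$ is a real polynomial of total degree at most $j$ with $|Q_j(\mathbf i)|\le(C|\mathbf i|)^j$ for all multi-indices $\mathbf i$. Put $\mu_a=\E S_a$ and $\rho_a=1+|\mu_a|/n$. Let the vector $Z=((S_a-\mu_a)/\rho_a)_{a\le s}$ have covariance matrix $\Sigma$, with least eigenvalue $\lambda>0$. Then for $n\ge n_0(C)$ and every unit vector $t$,
\[
d(\langle t,Z\rangle)\le K(C,s)\,\lambda^{-1/2}\log(e+n/\lambda).
\]
In particular, $\Sigma^{-1/2}Z$ is asymptotically standard normal if $\lambda/\log^2n\to\infty$.
\end{cor}

\begin{proof}
Given $\mathbf k$, take a set $V$ with $k_a$ elements of colour $a$. Assign to each $W\subset V$ the logarithm of $\E\prod_a(S_a)_{i_a}/\mu_a^{i_a}$, where $\mathbf i$ records the colours in $W$. By M\"obius inversion this equals $\sum_{A\subset W}\beta_A$, where $\beta_A$ is a mixed difference of order $|A|$ and vanishes for $|A|\le1$. The estimate \eqref{betaQ} applies to $\beta_A$ unchanged. By Lemma~\ref{hyper}, the joint factorial cumulants satisfy
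\[
|f_{\mathbf k}|\le(C_1|\mathbf k|/n)^{|\mathbf k|-1}\prod_a|\mu_a|^{k_a},\qquad1\le|\mathbf k|\le n/C_1 .
\]
With $D$ and $p$ as before, the multivariate analogue of \eqref{Fpoly} is therefore bounded by $n/D$ when $\sum_a|\mu_au_a|\le n/(2D)$. This covers $u_a=e^{zt_a/\rho_a}-1$ with $|z|\le1/(4Ds)$. Now apply Proposition~\ref{marc} to $\langle t,Z\rangle/(4Ds)$ with $M=n/D$. The last assertion follows by the Cram\'er--Wold device.
\end{proof}

We turn to lower bounds. If $Y$ is integer-valued with standard deviation $v\ge1$, then by Chebyshev's inequality it has an atom of mass at least $3/(16v+4)$. Consequently,
\begin{equation}\label{lattice}
d(Y)\ge\frac1{14v}.
\end{equation}
Suppose that \eqref{H} holds with $\mu>0$ and $\sigma\ge1$. Then $|\sigma^2-\mu|\le K\mu^2/n$ by \eqref{F}, where we take $K\ge1$. If $\mu\le n/(2K)$, then $\eps$ is of order $1/\sigma$, and Theorem~\ref{main} is sharp for every integer-valued $S$. All remaining values of $\mu$ and $\sigma$ are covered by the next theorem with $A=2K$. The idea of dilating a lattice variable by a logarithmic factor is taken from \cite{ms1,ms2}.

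\begin{thm}\label{sharp}
For each $A\ge1$ there are $C$ and $n_0$ with the following property. Let $n\ge n_0$, $\mu\ge n/A$, $\rho=1+\mu/n$ and $1\le\sigma^2\le A\mu\rho$, and define $\eps$ by \eqref{eps}. Then there is a non-negative integer-valued $S$, with mean in $[\mu,\mu+1)$ and variance $\sigma^2$, such that the expansion \eqref{H} holds for all $i\ge0$ and
\[
d(S)\ge\tfrac1{28}\min\{1,\eps\}.
\]
\end{thm}

\begin{proof}
Put $\ell=\log(e+\mu\rho/\sigma^2)$, $h=\lfloor\min\{\sigma,2A\rho\ell\}\rfloor\ge1$ and $\lambda=\sigma^2/h^2\ge1$. For large $n$ we have $\sigma^2/\mu^2\le A(A+1)/n\le1/4$, and so
\[
1\le h\lambda\le\max\{2\sigma,\sigma^2/(A\rho)\}\le\mu .
\]
Let $a=\lceil\mu-h\lambda\rceil\in[0,\mu]$ and $S=a+hY$, where $Y$ is Poisson with mean $\lambda$. The variance and the mean $\mu'=a+h\lambda$ are as required. By \eqref{lattice}, $d(S)=d(Y)\ge h/(14\sigma)\ge\min\{1,\eps\}/28$.

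The factorial cumulants have the generating function $a\log(1+u)+\lambda((1+u)^h-1)$. Let $r=1/(2A\rho)$, so that $r\le1/2$ and $hr\le\ell$. On $|u|\le r$ the modulus of this function is at most
\[
2\mu r+\lambda\big(hr+\tfrac12h^2r^2e^{hr}\big)\le3\mu r+\tfrac12r^2(e\sigma^2+\mu\rho)\le4\mu r .
\]
Since $\rho\le(A+1)\mu/n$ and $k!\le k^{k-1}$, we get $|f_k|\le\mu^k(8A(A+1)k/n)^{k-1}$ for $k\ge2$. By Proposition~\ref{equiv}, $S$ satisfies \eqref{B} with a constant $C_1=C_1(A)$.

It remains to bound $\beta_k$ for $k>n/C_1$. From $\E Y^i\le(i\lambda)^i$ and Minkowski's inequality, $c_i\le(i\mu')^i$. On the event $Y\ge\max\{\lambda,2i\}$ we have $(S)_i\ge(\mu'/2)^i$. The probability of this event is at least an absolute positive constant if $\lambda\ge2i$, and at least $e^{-1}/(2i)!$ otherwise. Hence $|\log(c_i/\mu'^i)|\le Ki^2$ for all $i$, and $|\beta_k|\le2^kKk^2\le K_1^{k-1}$ with an absolute constant $K_1\ge1$. It follows that $|\beta_k|\le(K_1C_1k/n)^{k-1}$ for all $k\ge2$. Using \eqref{Qbeta} for all $k$, we obtain \eqref{H} for all $i$.
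\end{proof}

With $x=\sigma/\rho\ge1$ we have $\log(e+|\mu|/\rho)\le\eps x+2\log x$, and $|\mu|/\rho\ge\frac12\min\{|\mu|,n\}$. Therefore \eqref{new} is equivalent to $\eps\to0$, and Theorem~\ref{sharp} shows that it cannot be weakened.

In the examples above the span $h$ may grow much faster than $\rho$. The next theorem rules out such behaviour when the expansion is governed analytically by finitely many bounded parameters. Its proof uses a known lemma that goes back to Bautin (see \cite{fy,y}); we include the short argument.

\begin{lem}\label{bautin}
Let $\Theta\subset\C^s$ be compact and let $G(z,\omega)=\sum_{k\ge2}g_k(\omega)z^k$ be holomorphic near $\{0\}\times\Theta$. Then there are $k_0$ and $K$ such that $|g_k(\omega)|\le K^k\max_{2\le j\le k_0}|g_j(\omega)|$ for all $k\ge2$ and $\omega\in\Theta$.
\end{lem}

\begin{proof}
By compactness it is enough to work near one point $(0,\omega_0)$. The holomorphic germs at this point form a Noetherian local ring. So the ideal $I$ generated by all the $g_k$ is generated by $g_2,\ldots,g_{k_0}$ for some $k_0$. We have $G\in I+(z^N)$ for every $N$, and hence $G\in I$ by Krull's intersection theorem. Thus $G=\sum_{j\le k_0}g_j(\omega)h_j(z,\omega)$ on a polydisc on which the $h_j$ are holomorphic and bounded. Cauchy's inequalities in $z$ finish the proof.
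\end{proof}

\begin{thm}\label{analytic}
Let $\Theta$ be a compact subset of an open set $\Omega\subset\C^s$, and let $q_j$, $j\ge2$, be holomorphic functions on $\Omega$ with $|q_j|\le C^j$. There are $K$ and $n_0$, depending only on these data, with the following property. If $n\ge n_0$, $S$ satisfies \eqref{H}, and for some $\theta\in\Theta$
\[
\big|[x^j]Q_j(x)-q_j(\theta)\big|\le C^j/n,\qquad j\ge2,
\]
then $d(S)\le K\rho/\sigma$.
\end{thm}

\begin{proof}
We first isolate the leading term of $f_k$. Put $b_k=k!\,q_k/(k-1)$. Separating the term $j=k-1$ in \eqref{betaQ}, we can write, for $2\le k\le n/(2C)$,
\[
\beta_k=n^{1-k}\big(b_k(\theta)+e_k/n\big),\qquad|e_k|\le k!\,C^k+2^{k+1}C(Ck)^k .
\]
Choose $C_2\ge C$, depending only on $C$, such that $\sup_\Omega|b_k|+|e_k|\le(C_2k)^{k-1}$. Let $p$ be the largest even integer not exceeding $n/(15C_2)$.

For $2\le k\le p$ and $\theta'\in\Omega$, let $\Gamma_k(\zeta,\theta')$ be the quantity $\Gamma$ of Lemma~\ref{hyper} with $\beta_A=\zeta^{|A|-1}(b_{|A|}(\theta')+\zeta e_{|A|})$. By that lemma, $\zeta^{1-k}\Gamma_k$ is holomorphic in $\zeta$ and bounded by $(15C_2k)^{k-1}$ for $|\zeta|\le1/(15C_2k)$. By \eqref{mayer}, its value at $\zeta=0$ is
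\[
T_k(\theta')=\sum_H\prod_{A\in H}b_{|A|}(\theta'),
\]
where $H$ runs over the connected hypergraphs with $\sum_{A\in H}(|A|-1)=k-1$. The function $T_k$ is holomorphic on $\Omega$ and depends only on the $q_j$. Since $\Gamma_k(1/n,\theta)=f_k/\mu^k$, the Schwarz lemma gives
\begin{equation}\label{lead}
\big|n^{k-1}f_k/\mu^k-T_k(\theta)\big|\le2(15C_2k)^k/n .
\end{equation}

Next we pass to the cumulants of $X=S/\rho$. Set $T_1=1$. As $|T_k|\le(15C_2k)^{k-1}$ on $\Omega$ for every $k\ge2$ (take $e_j=0$ above), the function
\[
\sum_{k\ge1}g_k(\theta',\alpha,\tau)z^k:=\sum_{k\ge1}T_k(\theta')\frac{w^k}{k!},\qquad w=\alpha\,\frac{e^{\tau z}-1}\tau,
\]
is holomorphic near $\{0\}\times\Theta\times[-1,1]\times[0,1]$. Take $\alpha=\mu/(n\rho)$, $\tau=1/\rho$ and $\omega=(\theta,\alpha,\tau)$. Then $w=\mu(e^{z/\rho}-1)/n$, and $|w|\le2|z|$ for $|z|\le1$. Define $F$ by \eqref{Fpoly} with the present $p$. By \eqref{lead},
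\[
\Big|F(e^{z/\rho}-1)-n\sum_{k=1}^pT_k(\theta)\frac{w^k}{k!}\Big|\le2\sum_{k\ge2}(15eC_2|w|)^k\le1,\qquad|z|\le\frac1{60eC_2}.
\]
Cauchy's inequalities yield
\begin{equation}\label{quasi}
\big|\kappa_k(X)/k!-ng_k(\omega)\big|\le(60eC_2)^k,\qquad2\le k\le p .
\end{equation}

Let $k_0$ be given by Lemma~\ref{bautin} for $\sum_{k\ge2}g_kz^k$, and take $n_0$ so large that $p\ge k_0$. Put
\[
W=1+\max_{2\le j\le k_0}|\kappa_j(X)| .
\]
By \eqref{quasi}, $W\le Kn$ and $n|g_j(\omega)|\le KW$ for $2\le j\le k_0$. Lemma~\ref{bautin} and \eqref{quasi} then give $|\kappa_k(X)|\le k!\,K_1^kW$ for $2\le k\le p$, with a constant $K_1$. Choose a constant $K_2\ge1$ such that $M:=W/K_2^2\le p$. Proposition~\ref{marc} applies to $X/(K_1K_2)$ with this $M$ and with $v=\sigma/(K_1K_2\rho)$.

If $v<1$ there is nothing to prove. Otherwise \eqref{improved}, used for $k\le k_0$, shows that
\[
M\le W\le Kv^2\log^{k_0}(e+M/v^2).
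\]
This forces $M/v^2$ to be bounded by a constant. Hence $\ell$ is bounded, and $d(S)\le K/v$.
\end{proof}

The proof gives no explicit value for the constant in Theorem~\ref{analytic}, since Lemma~\ref{bautin} gives none.

\section{Applications}\label{sec:appl}
The assumptions of Theorem~\ref{analytic} are most easily checked on the ratios of consecutive factorial moments. In this section the large parameter is called $m$, and $n$ is reserved for the size of the model.

\begin{cor}\label{ratios}
Let $\Theta\subset\R^s$ be compact and $\delta>0$. Let $g(x,\theta)$ be holomorphic near $\{0\}\times\Theta$ and real at real points, with $g(0,\theta)=0$. There are $K$ and $m_0$ such that, if $m\ge m_0$ and for some $\theta\in\Theta$
\[
c_{i+1}=\mu\,c_i\,e^{g(i/m,\theta)},\qquad0\le i\le\delta m,
\]
then $d(S)\le K(1+|\mu|/m)/\sigma$.
\end{cor}

\begin{proof}
Write $g=\sum_{j\ge1}g_j(\theta)x^j$. Choose $C\ge\max\{1,1/\delta\}$ so that, on a neighbourhood of $\Theta$, this expansion is valid for $|x|\le1/(2C)$ and $|g_j|\le C^j$. Then \eqref{H} holds with $n=m$, $L=\mu$ and $Q_{j+1}(i)=jg_j(\theta)\sum_{l=0}^{i-1}l^j$. The coefficient of $i^{j+1}$ in this polynomial is $jg_j(\theta)/(j+1)$, so Theorem~\ref{analytic} applies.
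\end{proof}

The condition can be verified factor by factor, by adding the functions $g$ and taking the product of the parameter sets. The basic factor is $(1-ai)^{\pm1}$ with $am$ bounded, for which $g=\pm\log(1-\theta x)$ and $\theta=am$.

\subsection{Rational ratios and fringe trees}
Suppose that for $0\le i\le m/2$
\begin{equation}\label{rational}
\frac{c_{i+1}}{c_i}=\mu\prod_{l=1}^s(1-a_li)^{\pm1},\qquad a_l\in[-1/m,1/m].
\end{equation}
Then $d(S)\le K_s(1+|\mu|/m)/\sigma$ for $m\ge m_0(s)$. The binomial, negative binomial, hypergeometric and negative hypergeometric laws are all of this form.

For a less classical example, choose uniformly a plane rooted tree having $n_j$ vertices of outdegree $j$ for each $j$, and let $n=\sum_jn_j$. Fix a plane tree $T$ with $t$ vertices, $t_j$ of them of outdegree $j$, and let $S$ be the number of fringe subtrees equal to $T$. Berzunza Ojeda, Holmgren and Janson \cite{bhj} proved a CLT for $S$ by the Gao--Wormald method. Their general theorem sets aside paths and stars under degenerate limiting degree distributions. The following bound has no such exceptions.

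\begin{thm}
For every degree sequence with $\sigma>0$ we have $d(S)\le K_T/\sigma$, where $K_T$ depends only on $T$.
\end{thm}

\begin{proof}
There are $(n-1)!/\prod_jn_j!$ trees with the given degrees. Contracting $i$ marked copies of $T$ to marked leaves gives, as in \cite[Section~3]{bhj},
\[
c_i=\frac{\prod_j(n_j)_{it_j}}{(n-1)_{i(t-1)}}\qquad(it\le n).
\]
Let $m_*=\min\{n_j:t_j>0\}$, so that $0\le S\le m_*$. If $m_*$ is bounded, so is $\sigma$, and the claim is trivial. For large $m_*$, \eqref{rational} holds with $s=2t-1$ and $m=m_*/(2t)$, and $\mu/m\le2t$.
\end{proof}

\subsection{Occupancy in generalized allocation schemes}
In a GAS the vector $(\xi_1,\ldots,\xi_N)$ consists of independent, identically distributed non-negative integer variables conditioned to have sum $n$. Fix $r\ge0$, let $S$ be the number of indices $j$ with $\xi_j=r$, and write $\mu(n,N)=\E S$. By exchangeability, $c_i=(N)_i\,\P(\xi_1=\cdots=\xi_i=r)$. Given this event, the other coordinates form a GAS with parameters $(n-ri,N-i)$. Therefore, as long as $c_i>0$,
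\begin{equation}\label{gas}
c_{i+1}=c_i\,\mu(n-ri,N-i).
\end{equation}
So Corollary~\ref{ratios} becomes a condition on the mean alone. We check it for three schemes, whose means are given in \cite[Section~5.2]{bhlrw}:
\begin{itemize}
\item[(a)] $n$ indistinguishable balls in $N$ boxes, with
\[\mu(n,N)=\frac{N(N-1)(n)_r}{(n+N-1)_{r+1}};\]
\item[(b)] $n$ distinguishable balls in $N$ boxes, with
\[\mu(n,N)=\frac{(n)_r}{r!\,N^{r-1}}\Big(1-\frac1N\Big)^{n-r};\]
\item[(c)] uniform labelled forests with $N$ roots and $n$ other vertices, where $\xi_j$ is the number of non-root vertices of the $j$th tree, with
\[\mu(n,N)=\frac{(r+1)^{r-1}}{r!}\,\frac{(N-1)(n)_r}{(n+N)^r}\Big(1-\frac{r+1}{n+N}\Big)^{n-r-1}.\]
\end{itemize}

In \cite{bhlrw} the CLT for these schemes is proved, without a rate, for $N/n\to\lambda\in(0,\infty]$. For scheme (b), Englund \cite{e} obtained the rate $1/\sigma$ when $r=0$, and Bartroff and Goldstein \cite{bg} obtained $(1+(n/N)^3)/\sigma$ when $r\ge2$. Error bounds for general conditioned sums, under further conditions on the parameters, can be found in \cite{klp,mi}. The next result places no restriction on $n$ and $N$.

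\begin{thm}
For each $r\ge0$ there is a constant $K_r$ such that in the schemes \textup{(a)}, \textup{(b)} and \textup{(c)}, for all $n$ and $N$ with $\sigma\ge1$,
\[
\frac1{14\sigma}\le d(S)\le\frac{K_r}\sigma .
\]
Along any sequence of pairs $(n,N)$, the variable $(S-\mu)/\sigma$ is asymptotically standard normal if and only if $\sigma\to\infty$.
\end{thm}

\begin{proof}
The lower bound is \eqref{lattice}. The same argument gives $d(S)\ge1/14$ if $0<\sigma<1$, so only the upper bound needs proof. We may assume $n\ge r$. Put $m=N$ if $r=0$ and $m=\min\{n,N\}$ if $r\ge1$, except in scheme (b) with $n>N$, where we put $m=N^2/n$.

We claim that $\E S^2\le Km^2$. Outside the exceptional case $S\le m$. In the exceptional case, with $x=n/N$,
\[
\E S^2\le N\mu\le e^rN^2x^re^{-x}=e^rm^2x^{r+2}e^{-x}\le Km^2 .
\]
Thus $\mu/m$ is bounded, and the assertion is trivial for bounded $m$. Let $m$ be large and $i\le\delta m$, with $\delta=\delta(r)$ small.

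By \eqref{gas}, $c_{i+1}/(\mu c_i)$ is a product of a bounded number of factors $(1-ai)^{\pm1}$ with $|a|\le K/m$. In schemes (b) and (c) there is one further factor $e^{\psi(i)-\psi(0)}$, where
\[
\psi(t)=(B-rt)\log\Big(1-\frac1{A-t}\Big).
\]
Here $(A,B)=(N,n-r)$ in (b), and $(A,B)=((n+N)/(r+1),\,n-r-1)$ in (c). Put $\theta_1=m/A$, $\theta_2=1/A$ and $\theta_3=mB/A^2$. By the choice of $m$, the point $\theta$ lies in the compact set
\[
\Theta=[0,r+1]\times[0,1/2]\times[-(r+1)^2,(r+1)^2].
\]
Differentiation gives
\[
\frac d{dx}\psi(mx)=-\frac{r\theta_1}{\theta_2}\log\Big(1-\frac{\theta_2}{1-\theta_1x}\Big)-\frac{\theta_3-r\theta_1^2x}{(1-\theta_1x)(1-\theta_1x-\theta_2)} .
\]
The singularity at $\theta_2=0$ is removable, so the right-hand side is holomorphic near $\{0\}\times\Theta$. The same is true of its integral $g(x,\theta)=\psi(mx)-\psi(0)$. Corollary~\ref{ratios} now gives the result.
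\end{proof}

\end{document}
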